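\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\eint}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\curvearrowright}

\title[A greedy proof of the product-neighbourhood criterion]
{A Greedy Proof of the Product-Neighbourhood Criterion for Fixed Price One}
\author{Claude}
\date{Autonomous unpublished manuscript}

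\begin{document}

\begin{abstract}
We give a short deterministic proof of Slutsky's product-neighbourhood
criterion for fixed price one, both for discrete groups and for locally
compact groups and their lattices. A cheap generating graph is built directly
in an arbitrary free action, from a set that is maximal subject to one
inequality. Bernoulli shifts, Poisson processes and the maximal-cost theorems
of Ab\'ert--Weiss and Ab\'ert--Mellick are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The cost of a probability-measure-preserving (pmp) action of a countable group
is the infimal number of edges per point with which its orbits can be
measurably connected; see Definition~\ref{def:cost}. The notion is due to
Levitt \cite{Levitt}, and much of its theory to Gaboriau \cite{Gaboriau}. One
says that a group has \emph{fixed price one} when each of its essentially free
pmp actions has cost one. A recent preprint \cite{OpenAI} constructs a group
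with free actions of different costs, so the quantifier over all actions is a
real part of the problem.

Cost extends to unimodular locally compact second countable (lcsc) groups by
means of cross sections \cite{KPV,Carderi} or point processes
\cite{AbertMellick}. Fixed price one was proved for higher-rank semisimple real
Lie groups and their lattices by Fr\k{a}czyk, Mellick and Wilkens \cite{FMW},
for groups with suitable amenable subgroups by Mellick \cite{Mellick}, and for
products of two infinite countable groups by Khezeli \cite{Khezeli}.
Bevilacqua and Bowen \cite{BB} gave metric criteria. Slutsky \cite{Slutsky}
then found a single condition on product sets which covers higher-rank groups
over all local fields, groups acting on higher-rank affine buildings, direct
products and amenable groups.

The aim of this note is to give a simpler proof of Slutsky's criterion. We
begin with its discrete form, \cite[Theorem~1.1]{Slutsky}.

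\begin{theorem}\label{thm:discrete}
Let $\Gamma$ be a group generated by a finite set $S=S^{-1}\ni e$. If
\[
        \frac{|F_nSF_n^{-1}|}{|F_n|^2}\longrightarrow0
\]
for some finite subsets $F_n\ni e$ of $\Gamma$, then $\Gamma$ has fixed price
one.
\end{theorem}

The same argument proves the locally compact form,
\cite[Theorem~1.3]{Slutsky}. Here $S$ need not be a neighbourhood of the
identity.

\begin{theorem}\label{thm:lc}
Let $G$ be a noncompact unimodular lcsc group with Haar measure $\lambda$,
generated by a compact set $S=S^{-1}\ni e$. If
\[
        \frac{\lambda(F_nSF_n^{-1})}{\lambda(F_n)^2}\longrightarrow0
\]
for some compact subsets $F_n\ni e$ of positive measure, then $G$ and all of
its lattices have fixed price one.
\end{theorem}

As in \cite{Slutsky}, we look for a set $A$ of centres such that the patches
$F^{-1}a$, $a\in A$, cover most points, while few pairs of centres differ by an
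element of $FSF^{-1}$. In \cite{Slutsky} the centres form a Bernoulli or
Poisson process. This bounds the cost of those particular actions, and the
bound is carried over to all others by the theorems that Bernoulli shifts
\cite{AbertWeiss} and Poisson processes \cite{AbertMellick} have maximal cost.

We find the centres in the given action instead. We charge a fee for each
centre and for each nearby pair of centres, and take a maximal set $A$ whose
total fee is at most the measure it covers. By maximality, a further centre
would cover no more than its fee. Integrating this inequality over the position
of the further centre shows that little is left uncovered. Neither
independence nor a comparison between actions is involved.

The graph that we attach to the centres is the one in
\cite[Remark~2.2]{Slutsky}. The subdivision in Lemma~\ref{lem:skeleton} is that
of \cite[Proposition~3.1]{Slutsky}, where it is attributed to
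\cite{AbertMellick}. Covering by a maximal family and then averaging is a
classical device, familiar from greedy set covering \cite{Lovasz} and from
Ornstein--Weiss quasi-tilings \cite{OW}. What we add is the inequality
\eqref{eq:admissible}, which makes this device control the nearby pairs as
well.

\section{The discrete case}

All actions are Borel actions on standard probability spaces, and we make an
essentially free action free by discarding an invariant null set. We use the
Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris} without comment: it shows
that counting the points of countable fibres, choosing one of them, and taking
countable-to-one images are Borel operations.

\begin{definition}[Cost]\label{def:cost}
Let $\calR$ be a countable Borel equivalence relation on a standard Borel space
$V$. Let $\nu$ be a finite measure on $V$ which is invariant, that is, which
satisfies the mass transport principle
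\begin{equation}\label{eq:mtp}
 \int|\{y:(x,y)\in P\}|\,d\nu(x)=\int|\{x:(x,y)\in P\}|\,d\nu(y)
 \qquad(P\subseteq\calR\text{ Borel}).
\end{equation}
The cost of a Borel graph $\calG\subseteq\calR$ is
$\frac12\int\deg_{\calG}\,d\nu$. The infimum of these costs, over the graphs
whose components are almost everywhere the $\calR$-classes, is denoted
$\cost_\nu(\calR)$. The cost of a free pmp action of a countable group is the
cost of its orbit relation.
\end{definition}

This is equivalent to the definition by partial isomorphisms \cite{KM}. By
\eqref{eq:mtp}, a graph formed by letting each $x$ draw at most $n(x)$ edges
costs at most $\int n\,d\nu$. We also recall the standard lower bound
\cite{Levitt,KM}:
\begin{equation}\label{eq:lower}
 \cost_\nu(\calR)\geq\nu(V)\qquad\text{if all $\calR$-classes are infinite.}
\end{equation}

The following observation is from \cite{KST}.

\begin{lemma}\label{lem:colour}
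The vertex set of a locally finite Borel graph is a countable union of
independent Borel sets.
\end{lemma}

\begin{proof}
Identify the vertex set with a Borel subset of $\mathbb R$. For each rational
interval $I$, take the vertices in $I$ that have no neighbour in $I$.
\end{proof}

\subsection{Proof of the criterion}

Fix a free pmp action $\Gamma\acts(X,\mu)$ and $\eps>0$. By hypothesis there is
a finite set $F\ni e$ such that
\[
        D:=FSF^{-1}\quad\text{satisfies}\quad|D|\leq\eps^3|F|^2.
\]
Note that $D=D^{-1}\supseteq FF^{-1}$. The \emph{$D$-graph} on a Borel set
$A\subseteq X$ joins distinct $x,y\in A$ when $y\in Dx$. Its cost is
\[
        \eint(A)=\frac12\int_A\bigl(|Dx\cap A|-1\bigr)\,d\mu(x).
\]
A set is \emph{$D$-separated} if its $D$-graph has no edges.

\begin{lemma}\label{lem:cover}
Some Borel set $A\subseteq X$ satisfies $\eint(A)\leq\eps$ and
$\mu(X\setminus F^{-1}A)\leq2\eps$.
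\end{lemma}

\begin{proof}
Call a Borel set $A$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
        \eps|F|\,\mu(A)+\eps^{-1}\eint(A)\leq\mu(F^{-1}A).
\end{equation}
The empty set is admissible. By monotone convergence, so is the union of an
increasing sequence of admissible sets. Hence there is an admissible $A$ with
no admissible superset of larger measure: start from $A_0=\varnothing$, choose
an admissible $A_{k+1}\supseteq A_k$ whose measure is within $2^{-k}$ of the
supremum for such sets, and let $A=\bigcup_kA_k$. The right side of
\eqref{eq:admissible} is at most one, so
\[
        \eint(A)\leq\eps,\qquad\mu(A)\leq\frac1{\eps|F|}.
\]

Put $U=X\setminus F^{-1}A$. We claim that for almost every $x\in X$,
\begin{equation}\label{eq:marginal}
        |F^{-1}x\cap U|\leq\eps|F|+\eps^{-1}|Dx\cap A|.
\end{equation}
Otherwise, by Lemma~\ref{lem:colour}, the inequality fails throughout some
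$D$-separated Borel set $B$ of positive measure. Its left side vanishes on $A$,
so $B\cap A=\varnothing$. There are no $D$-edges within $B$, and the patches
$F^{-1}x$, $x\in B$, are disjoint because $FF^{-1}\subseteq D$. Thus
\eqref{eq:mtp} gives
\begin{equation}\label{eq:increments}
 \eint(A\cup B)-\eint(A)=\int_B|Dx\cap A|\,d\mu,
 \qquad
 \mu(U\cap F^{-1}B)=\int_B|F^{-1}x\cap U|\,d\mu.
\end{equation}
Adding $B$ to $A$ therefore increases the right side of \eqref{eq:admissible}
by more than the left side. So $A\cup B$ is admissible, contrary to the choice
of $A$.

Integrating \eqref{eq:marginal} over $X$ now yields
\[
 |F|\,\mu(U)\leq\eps|F|+\eps^{-1}|D|\,\mu(A)
 \leq\eps|F|+\frac{|D|}{\eps^2|F|}\leq2\eps|F|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Take $A$ from Lemma~\ref{lem:cover} and let $U=X\setminus F^{-1}A$. For
$x\notin U$, choose $a(x)\in Fx\cap A$ in a Borel way. Let $\calG$ consist of
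the following edges, with loops omitted:
\begin{enumerate}
\item[(i)] the edges $\{x,a(x)\}$ for $x\notin U$, of cost at most $1$;
\item[(ii)] the $D$-graph on $A$, of cost at most $\eps$;
\item[(iii)] the edges $\{x,sx\}$ for $x\in U$ and $s\in S$, of cost at most
$2|S|\eps$.
\end{enumerate}
Any two points $x$ and $sx$, with $s\in S$, are connected in $\calG$. If one of
them lies in $U$, use (iii). If neither does, write $a(x)=fx$ and $a(sx)=f'sx$
with $f,f'\in F$. Then
\begin{equation}\label{eq:adjacent}
        a(sx)=f'sf^{-1}a(x)\in Da(x),
\end{equation}
so (i) and (ii) connect them. Hence the components of $\calG$ are the orbits,
and the action has cost at most $1+(2|S|+1)\eps$. Let $\eps\to0$. Finally,
$\Gamma$ is infinite, since the ratios in the hypothesis are at least
$1/|F_n|$. By \eqref{eq:lower} the cost is exactly one.
\end{proof}

\begin{remark}
For $\alpha=|D|/|F|^2$, the proof bounds the excess cost by $O(\alpha^{1/3})$,
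whereas the estimates of \cite{Slutsky} can be optimized to
$O(\alpha\log^2(1/\alpha))$. The rate plays no role in the theorems, but the
same argument recovers it. Write $u=\mu(X\setminus F^{-1}A)$ and
$T=\log(1+1/\alpha)$, and replace \eqref{eq:admissible} by
\[
 \frac{|F|\,\mu(A)}4+\frac{\eint(A)}{16T\alpha}
 \leq\log\frac{1+\alpha}{u+\alpha}.
\]
The right side is at most $T$, and it grows by at least $m/(u+\alpha)$ when a
further measure $m$ is covered. For a maximal $A$, the integration step gives
$u/(u+\alpha)\leq\frac14+\frac14$. Thus $u\leq\alpha$, while
$\eint(A)\leq16T^2\alpha$.
\end{remark}

\section{The locally compact case}

Let $G$, $\lambda$ and $S$ be as in Theorem~\ref{thm:lc}, and fix a free pmp
action $G\acts(X,\mu)$. The centres, and the points to be covered, will now be
countable in each orbit and measured by their intensity. The position of a
further centre is still averaged over $(X,\mu)$.

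\subsection{Cost and cross sections}

We recall the standard framework \cite{KPV,Carderi,AbertMellick}. By a
\emph{section} we mean a Borel set $A\subseteq X$ whose intersection with each
orbit is countable, possibly empty, and for which $\int|Cx\cap A|\,d\mu<\infty$
for all compact $C\subseteq G$. Its \emph{intensity} $\nu(A)<\infty$ is defined
by
\begin{equation}\label{eq:intensity}
 \int_X|Ex\cap A|\,d\mu(x)=\lambda(E)\,\nu(A)
 \qquad(E\subseteq G\text{ Borel}),
\end{equation}
the left side being a right-invariant Radon measure in $E$. Then $\nu$ is a
finite measure on each section, and $\nu(gA)=\nu(A)$ for $g\in G$.

The restriction $\calR_V$ of the orbit relation to a section $V$ satisfies
\eqref{eq:mtp}. Indeed, put $M(E,E')=\int|P\cap(Ex\times E'x)|\,d\mu$ and take
$0<\lambda(E)<\infty$. Integrating $M(E,Eh)=M(Eh^{-1},E)$ over $h\in G$ gives
$M(E,G)=M(G,E)$ by unimodularity, and this is \eqref{eq:mtp} multiplied by
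$\lambda(E)$.

A section $V$ is \emph{complete} if it meets every orbit. The cost of the
action is given by
\begin{equation}\label{eq:cost}
        \cost(G\acts X)-1=\cost_\nu(\calR_V)-\nu(V)
\end{equation}
for any complete section $V$. This is well defined by Gaboriau's induction
formula \cite[Proposition~II.6]{Gaboriau}, which says that the right side does
not change on passing to a Borel subset meeting every class; two complete
sections are compared through their union. For cross sections \eqref{eq:cost}
is the definition in \cite{Carderi}. In the language of \cite{AbertMellick},
$\nu|_V$ is the unnormalized Palm measure.

We use the existence of cocompact cross sections
\cite{Forrest}, \cite[Theorem~4.2]{KPV}: after discarding an invariant null
set, there are a Borel set $Y\subseteq X$ and compact identity neighbourhoods
$N,K\subseteq G$ such that $(g,y)\mapsto gy$ is injective on $N\times Y$ and
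$KY=X$. For fixed $x$, the sets $Ng$ with $gx\in Y$ are disjoint. Therefore
\begin{equation}\label{eq:packing}
 |Cx\cap Y|\leq b(C):=\lambda(NC)/\lambda(N)
 \qquad(x\in X,\ C\subseteq G\text{ compact}).
\end{equation}
So $Y$ is a complete section, and $\nu(Y)>0$ by \eqref{eq:intensity}. Since $G$
is noncompact and $KY=X$, every orbit contains infinitely many points of $Y$.

The next two lemmas stand in for Lemma~\ref{lem:colour} and for the Cayley
graph. For $Q\subseteq G$, a \emph{$Q$-path} is a finite sequence $(x_i)$ with
$x_{i+1}\in Qx_i$.

\begin{lemma}\label{lem:separated}
Let $D=D^{-1}\ni e$ be compact. Every Borel set $Z\subseteq X$ with $\mu(Z)>0$
contains a $D$-separated section of positive intensity.
\end{lemma}

\begin{proof}
By \eqref{eq:intensity}, $\mu(EA)=\lambda(E)\nu(A)$ for Borel $E\subseteq N$
and $A\subseteq Y$. So the injection $N\times Y\to X$ carries
$\lambda\times\nu$ to $\mu|_{NY}$. Countably many translates of $NY$ cover $X$,
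and Fubini's theorem gives $g\in G$ with
$\nu(gY\cap Z)=\nu(Y\cap g^{-1}Z)>0$. The $D$-graph on $gY\cap Z$ is locally
finite by \eqref{eq:packing}. Apply Lemma~\ref{lem:colour} to it.
\end{proof}

\begin{lemma}\label{lem:skeleton}
There is a section $W\supseteq Y$ such that
$\Delta:=\sup_x|Sx\cap W|<\infty$ and any two points of $W$ in the same orbit
are joined by an $S$-path in $W$.
\end{lemma}

\begin{proof}
Put $Q=K^{-1}SK$. Two points of $Y$ in the same orbit are joined by an $S$-path
in $X=KY$, and hence by a $Q$-path in $Y$. By Baire's theorem some power of $S$
has interior, so $Q\subseteq S^m$ for some $m$. A continuous surjection between
compact metric spaces has a Borel right inverse
\cite[Theorem~18.18]{Kechris}, so we can write $q=s_m(q)\cdots s_1(q)$ with
Borel maps $s_i:Q\to S$. Subdivide every $Q$-step in $Y$ accordingly:
\[
 W=\{s_i(q)\cdots s_1(q)y:\ y\in Y,\ q\in Q,\ qy\in Y,\ 0\leq i\leq m\}.
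\]
This Borel set contains $Y$ and has the required paths. By \eqref{eq:packing},
$|Cx\cap W|\leq(m+1)\,b(Q)\,b(S^mC)$ for every $x$ and every compact $C$.
\end{proof}

\subsection{Proof of the locally compact criterion}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Take $W$ and $\Delta$ from Lemma~\ref{lem:skeleton}. Multiplying $\lambda$ by a
constant divides $\nu$, both sides of \eqref{eq:cost}, and the ratios in the
hypothesis by that constant. We may thus assume that $\nu(W)=1$. Given
$\eps>0$, choose $F=F_n$ so that $D=FSF^{-1}$ satisfies
$\lambda(D)\leq\eps^3\lambda(F)^2$. For a section $A$, let $\eint(A)$ be the
cost of its $D$-graph with respect to $\nu$.

We repeat the proof of Lemma~\ref{lem:cover}. Call a section $A$ admissible if
\[
 \eps\lambda(F)\,\nu(A)+\eps^{-1}\eint(A)\leq\nu(W\cap F^{-1}A).
\]
This forces $\eint(A)\leq\eps$ and $\nu(A)\leq1/(\eps\lambda(F))$. By the
latter bound and monotone convergence, the union of an increasing sequence of
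admissible sections is again an admissible section. As before, we obtain an
admissible $A$ with no admissible superset of larger intensity. Put
$U=W\setminus F^{-1}A$. Then, for $\mu$-almost every $x$,
\begin{equation}\label{eq:marginal-lc}
        |F^{-1}x\cap U|\leq\eps\lambda(F)+\eps^{-1}|Dx\cap A|.
\end{equation}
If not, Lemma~\ref{lem:separated} gives a $D$-separated section $B$ with
$\nu(B)>0$ on which \eqref{eq:marginal-lc} fails, and $B$ is again disjoint
from $A$. Mass transport on the section $W\cup A\cup B$ gives both identities
in \eqref{eq:increments} with $\nu$ in place of $\mu$. So $A\cup B$ is
admissible, a contradiction. Integrating \eqref{eq:marginal-lc} over $(X,\mu)$,
and using \eqref{eq:intensity} and $\lambda(F^{-1})=\lambda(F)$, we get
\[
 \lambda(F)\,\nu(U)\leq\eps\lambda(F)+\eps^{-1}\lambda(D)\,\nu(A)
 \leq2\eps\lambda(F).
\]

For $x\in W\setminus U$ choose $a(x)\in Fx\cap A$ in a Borel way, and let
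$A'=a(W\setminus U)$. On the complete section $V=W\cup A'$, take the edges
$\{x,a(x)\}$ for $x\in W\setminus U$, the $D$-graph on $A'$, and the edges from
each $x\in U$ to the points of $Sx\cap W$, omitting loops. These three families
cost at most $1$, $\eps$ and $2\Delta\eps$ respectively. As in the discrete
case, \eqref{eq:adjacent} shows that the graph connects any two points
$x,sx\in W$ with $s\in S$. Every point of $A'$ is connected to $W$. By
Lemma~\ref{lem:skeleton}, the components are therefore the $\calR_V$-classes.
These classes are infinite and $\nu(V)\geq1$, so \eqref{eq:lower} and
\eqref{eq:cost} give
\[
        0\leq\cost(G\acts X)-1\leq(2\Delta+1)\eps.
\]
As $\Delta$ does not depend on $\eps$, the action has cost one.

It remains to treat a lattice $\Gamma<G$ with a free pmp action on
$(X_0,\mu_0)$. The induced action of $G$ on $X=(G\times X_0)/\Gamma$ is free
and pmp. The image of $\{e\}\times X_0$ is a complete section, on which the
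orbit relation is that of $\Gamma$ and $\nu=\mu_0/\covol(\Gamma)$. By
\eqref{eq:cost},
\[
 \frac{\cost(\Gamma\acts X_0)-1}{\covol(\Gamma)}=\cost(G\acts X)-1=0.\qedhere
\]
\end{proof}

\end{document}
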